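\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Phyl}{\mathrm{Phyl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\maps}{\colon}
\newcommand{\define}[1]{{\bf \boldmath{#1}}}

\title{Reconstructing Mixtures of Phylogenetic Trees in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Markov process turns a phylogenetic tree with $n$ leaves into a probability distribution on the states of those leaves. Genome data come from mixtures of such distributions. We give an algorithm that reconstructs every tree in a mixture, and determines which sites evolved along which tree, with running time and sequence length polynomial in both $n$ and the reciprocal of the smallest weight. The binary trees may have any shapes, each may carry its own unknown Markov process, and there may be exponentially many of them. We assume that the transition matrices are uniformly nondegenerate, that any two components have relative entropy at least $\delta n$ for a fixed $\delta>0$, and that the weights have undergone a random perturbation of inverse polynomial size. For the Jukes--Cantor and Kimura models no perturbation is needed. The closest earlier result, due to Mossel and Roch, treats a fixed number of trees whose leaves are labelled independently at random.
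\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two genes taken from the same group of species need not have the same family tree. One of them may have passed sideways between lineages, or recombination may have separated them in an ancestral population. Even where the order of branching agrees, the rates and kinds of mutation vary along a genome. So, a biologist who lines up the DNA of $n$ species and reads it one position, or `site', at a time is looking at the output of many trees shuffled together. Our aim is to undo the shuffling.

Baez and Otter \cite{BO} described how a single tree produces data. Phylogenetic trees are the operations of an operad $\Phyl$, and a Markov process $\alpha$ on a finite set $X$ makes $\R^X$ into a coalgebra of this operad. Thus a tree $T$ with $n$ leaves gives a linear map
\[ \alpha(T) \maps \R^X \to (\R^X)^{\otimes n}. \]
If the ancestor is distributed according to the equilibrium $\pi$ of the process, a site is a sample from the distribution $\alpha(T)\pi$ on $X^n$. The problem that motivates their work is to go backwards, from the samples to the tree. For one tree this is well understood. Steel \cite{Ste} recovered distances between leaves from determinants, and Erd\H{o}s, Steel, Sz\'ekely and Warnow \cite{ESSW} showed that polynomially many sites and polynomial time suffice when edge lengths are bounded above and below.

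Baez and Otter also stress that a single tree only approximates the history of life. A standard way to do better is to use a `mixture'
\[ p \; = \; w_1\, \alpha_1(T_1)\pi_1 + \cdots + w_r\, \alpha_r(T_r)\pi_r, \]
in which a site follows the tree $T_i$ and the process $\alpha_i$ with probability $w_i$. For example:
\[
\begin{tikzpicture}[scale=0.5]
\node at (-4.3,1.5) {$w_1$};
\draw (0,-0.8)--(0,0)--(-3,3) (0,0)--(3,3) (-2,2)--(-1,3) (2,2)--(1,3);
\node at (0,0) {$\bullet$}; \node at (-2,2) {$\bullet$}; \node at (2,2) {$\bullet$};
\node at (-3,3.5) {$1$}; \node at (-1,3.5) {$2$}; \node at (1,3.5) {$3$}; \node at (3,3.5) {$4$};
\node at (5,1.5) {$+ \quad w_2$};
\draw (10,-0.8)--(10,0)--(7,3) (10,0)--(13,3) (8,2)--(9,3) (9,1)--(11,3);
\node at (10,0) {$\bullet$}; \node at (8,2) {$\bullet$}; \node at (9,1) {$\bullet$};
\node at (7,3.5) {$1$}; \node at (9,3.5) {$3$}; \node at (11,3.5) {$2$}; \node at (13,3.5) {$4$};
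\end{tikzpicture}
\]
Such models are now fitted to real data \cite{MAST}. There are three things one would like to know about them:
\begin{itemize}
\item Does the distribution $p$ determine the trees?
\item How many sites are needed to find them?
\item How long does it take?
\end{itemize}

The first question has received the most attention. Some hypothesis is needed, since Matsen and Steel \cite{MS} found a mixture of two trees of one shape that exactly imitates a tree of another shape. For generic parameters there are positive answers for two or three Jukes--Cantor trees \cite{APRS,LS}, and for many trees that share suitable splits \cite{RS}; see also \cite{KS}. These results concern the exact distribution, and do not bound the sequence length.

Mossel and Roch \cite{MR1} answered all three questions in one setting. They take a fixed number of trees with bounded edge lengths and a common reversible process, and label the leaves of each tree independently at random. With high probability the trees can then be found in polynomial time. The random labelling makes the trees almost entirely unrelated, and they describe the extension to similar trees as an important open problem. They have also treated rescaled copies of a single tree \cite{MR2}. Anandkumar, Hsu, Huang and Kakade \cite{AHHK} learn mixtures of graphical models, but in their setting the vertices of the graphs are observed, while here we see only the leaves.

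We prove that a mixture can be reconstructed in polynomial time as soon as any two of its components have relative entropy at least $\delta n$. Here $\delta$ is any fixed positive number. The trees may have the same shape, or unrelated shapes, or agree exactly on 99\% of their leaves. The processes may be different, unknown and irreversible. Most importantly, the cost is polynomial in the reciprocal of the smallest weight, with an exponent that does not depend on the number of trees. Thus $r$ trees of comparable weight cost $(nr)^{O(1)}$, even when $r$ is exponential in $n$. For general processes we perturb the weights very slightly, to rule out an accidental cancellation. For the Jukes--Cantor model this is unnecessary. The precise statement is Theorem \ref{thm:main}.

The proof has three steps. First, logarithmically many leaves are enough to recognize the sites that come from a given tree, provided the leaves are taken in small clusters that are close together in that tree. More exactly, such leaves distinguish this component from all others except those of much smaller entropy. We prove this in Lemma \ref{lem:recognize}.

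Second, we must find these leaves without knowing the tree. Trying all sets of logarithmic size takes too long. Nor can we just look for correlated pairs, since with many trees every pair may be close in some tree. Instead we choose leaves $a_1,a_2,\dots$ at random and search for partners $b_1,b_2,\dots$ such that a centered moment of all these leaves together is large. A large moment forces the leaves to cluster in \emph{one} of the trees, and a counting argument shows that only polynomially many sets of partners survive. This gives Theorem \ref{thm:search}. Growing a list of large coefficients one coordinate at a time is an idea familiar from Kushilevitz and Mansour \cite{KM}, and Kalai, Samorodnitsky and Teng \cite{KST} used random perturbations to make a search of this kind succeed.

Third, we must decide what to do with the leaves. We show in Lemma \ref{lem:common} that, in a single tree, anything that can be read off very reliably from each of two disjoint sets of leaves is nearly constant. In a mixture, such a quantity must therefore be nearly a function of the component. These quantities correspond to sparse cuts in a graph of polynomial size, so we can compute them. This use of two views of the same sample goes back to the common information of G\'acs and K\"orner \cite{GK} and the co-training of Blum and Mitchell \cite{BM}. In Section \ref{sec:sorting} we use it to separate the components in order of increasing entropy.

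Finally, in Section \ref{sec:examples} we give a geometric criterion for our hypothesis on relative entropy. It holds for the random trees of Mossel and Roch. It also holds for trees of completely arbitrary shapes once the lengths of their leaf edges are randomly changed by up to, say, one percent. We prove this in Corollary \ref{cor:random}.

\section{Trees and their mixtures}
\label{sec:trees}

We use the phylogenetic trees of \cite{BO}. Such a tree has leaves $1,\dots,n$, a root, and a length $\ell(e)$ for each edge $e$. The leaves and root are not counted as vertices. The \define{root edge} joins the root to a vertex that we call $o$. All our trees are binary. A \define{node} is a vertex or a leaf, and its \define{ancestors} are the vertices on its path to the root. We write $d(a,b)$ for the total length of the path between leaves $a$ and $b$.

Fix a set $X$ of $\kappa \ge 2$ states. A Markov process is a semigroup $\alpha(t) = \exp(tQ)$ of $X \times X$ matrices whose columns are probability distributions. We assume that $\alpha(t)$ has positive entries for $t>0$. There is then a unique equilibrium distribution $\pi$, and $\alpha(t)$ converges to the matrix $\alpha(\infty)$ whose columns all equal $\pi$. Speeding up the process has the same effect as lengthening the edges, so we choose the unit of time for each process to make
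\[ \det \alpha(t) = e^{-t}. \]

\begin{defn}
A \define{component} is a pair $(T,\alpha)$ consisting of a binary phylogenetic tree and a Markov process. It assigns a random state $x_v \in X$ to each node $v$: the state of $o$ has distribution $\pi$, and each edge $e$ other than the root edge transmits the state of its parent node to its child node using the matrix $\alpha(\ell(e))$. The distribution $\alpha(T)\pi$ of $x = (x_1,\dots,x_n)$ is the \define{leaf distribution} of the component.
\end{defn}

The length of the root edge has no effect on this distribution, and for a reversible process neither does the position of $o$. So, we aim to recover the \define{unrooted tree}, obtained by deleting the root edge and merging the other two edges at $o$.

\begin{defn}
For $0<\lambda<1$, a component is \define{$\lambda$-regular} if for every edge $e$ other than the root edge, the determinant and all entries of $\alpha(\ell(e))$ are at least $\lambda$.
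\end{defn}

For a given process, this amounts to the usual assumption that edge lengths are bounded away from $0$ and $\infty$.

\begin{defn}
A \define{mixture} consists of components $(T_i,\alpha_i)$ with $n$ leaves and leaf distributions $p_i$, for $1 \le i \le r$, together with positive \define{weights} $w_i$ summing to $1$. A \define{site} is obtained by choosing a hidden index $I$ with $\P(I=i) = w_i$ and then drawing $x$ from $p_I$. The mixture is \define{$\delta$-separated} if for all $i \ne j$,
\[ D(p_j \| p_i) = \sum_{x \in X^n} p_j(x) \log \frac{p_j(x)}{p_i(x)} \; \ge \; \delta n. \]
\end{defn}

\begin{defn}
To \define{perturb} weights $\overline w_1,\dots,\overline w_r$ \define{by $1/N$} is to replace them by weights proportional to $\overline w_i(1+u_i/N)$, where the $u_i$ are independent and uniform in $[0,1]$. A process is of \define{Kimura type} if $X$ is a power of the group $\mathbb{Z}/2$ and the entry $\alpha(t)_{yz}$ depends only on $t$ and $y+z$.
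\end{defn}

The Jukes--Cantor model, both Kimura models and the symmetric two-state model are of Kimura type. We can now state our main result.

\begin{theorem}
\label{thm:main}
Fix $\kappa$, $\lambda$ and $\delta > 0$. There are a constant $C$ and a randomized algorithm with the following property. Let $3 \le n \le N \le e^{n/C}$, and consider a $\delta$-separated mixture of $\lambda$-regular components with $n$ leaves. Suppose that either
\begin{enumerate}
\item its weights are obtained from weights $\overline w_i \ge 1/N$ by perturbing by $1/N$, or
\item its weights are at least $1/N$ and its processes are of Kimura type.
\end{enumerate}
Given $N$ and at most $N^C$ independent sites, the algorithm takes at most $N^C$ steps. With probability at least $1 - 1/N$ it returns the number $r$ and, up to renumbering the components:
\begin{itemize}
\item the exact shape of the unrooted tree of every component;
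\item all edge lengths of these trees, and all weights, to within $N^{-2}$;
\item a function $g \maps X^n \to \{1,\dots,r\}$, computable in $N^C$ steps, with $\P(g(x) \ne I) \le N^{-2}$.
\end{itemize}
In case (1) the probability of success includes the random choice of the perturbation.
\end{theorem}

Apart from the value of $C$, these bounds have the right form. We need about $1/w_i$ sites to see component $i$ at all. Even a single tree can require a power of $n$ sites \cite{Mos}. And since $g$ takes at most $\kappa^n$ values, we cannot sort sites among more than exponentially many components of equal weight.

The proof occupies Sections \ref{sec:branching}--\ref{sec:sorting}. Throughout, we put
\[ \theta = 1-\lambda, \qquad \Lambda = \log(1/\lambda). \]
Constants, including those hidden by $O(\cdot)$, never depend on $n$, $N$ or the mixture. We choose $C$ last, so we may assume that $n$ and $n/\log N$ exceed any other constant. In both cases of the theorem we have $r \le N$ and $w_i \ge 1/(2N)$.

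To \define{estimate} the expectation of a function $X^n \to [-1,1]$, the algorithm averages it over fresh sites. By Hoeffding's inequality, polynomially many sites give any prescribed inverse polynomial accuracy except with probability $e^{-N}$. The algorithm makes only polynomially many estimates, so we shall assume that all of them have the prescribed accuracy. For this inequality, and those of Azuma and McDiarmid used below, see \cite{McD}.

\section{Branching processes with resets}
\label{sec:branching}

In this section we study a single $\lambda$-regular component. For each edge $e$ other than the root edge we can write
\begin{equation}
\label{eq:reset}
\alpha(\ell(e)) = \lambda\, \alpha(\infty) + \theta M_e ,
\end{equation}
where $M_e$ is stochastic and $M_e \pi = \pi$. Thus with probability $\lambda$ an edge behaves as if it were infinitely long.

To make use of this, give the edges independent random maps $X \to X$. With probability $\lambda$ the edge $e$ is a \define{reset}, and its map is constant, with value drawn from $\pi$. Otherwise its map sends each state to a sample from the corresponding column of $M_e$. The root edge is always a reset. Composing these maps from the root outward gives the states of the nodes their correct joint distribution. The state of a node depends only on the maps between it and the first reset on its path to the root, including that reset.

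\begin{lemma}
\label{lem:det}
All entries of $\pi$ are at least $\lambda$, and every edge other than the root edge has length in $[\lambda,\Lambda]$. If $P_{ab}$ is the matrix giving the joint distribution of the states of two distinct leaves, then
\[ \det P_{ab} = e^{-d(a,b)} \prod_{y \in X} \pi(y). \]
\end{lemma}

\begin{proof}
The first claim follows from $\pi = \alpha(\ell(e))\pi$. Regularity gives $\ell(e) \le \Lambda$. On vectors whose entries sum to zero, $\alpha(\ell(e))$ equals $\theta M_e$, and on the quotient by this subspace it is the identity. So its determinant is at most $\theta$, and $\ell(e) \ge \lambda$. Finally, $P_{ab} = \alpha(s) \,\mathrm{diag}(\pi)\, \alpha(t)^{\top}$, where $s$ and $t$ are the distances from $a$ and $b$ to their nearest common ancestor.
\end{proof}

In particular, the probability of an assignment of states to all the nodes is a product of factors in $[\lambda,1]$, one for each edge. Next we recall a standard way to cut a tree into small pieces.

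\begin{lemma}
\label{lem:blocks}
For any integer $2 \le K \le n$ there is a set $Z$ of at most $3n/K$ vertices, containing $o$, whose deletion divides the other nodes into at most $6n/K$ connected pieces. Each piece has fewer than $K$ leaves and is adjacent to at most two vertices of $Z$, and any two of its leaves are at most $K$ edges apart.
\end{lemma}

\begin{proof}
Start with $Z$ empty, and call a leaf covered if it has an ancestor in $Z$. As long as some vertex is an ancestor of at least $K$ uncovered leaves, add to $Z$ such a vertex as far from the root as possible. This happens at most $n/K$ times. After we also add $o$, every piece has fewer than $K$ leaves. Now add the nearest common ancestors of all pairs in $Z$. The resulting set is closed under this operation, and has at most $2n/K+1$ elements.

Each piece begins at a child of a vertex of $Z$, so there are at most $2|Z|$ pieces. At most one vertex of $Z$ has its parent in a given piece, since the nearest common ancestor of two would lie in that piece. The tree being binary, a piece therefore has at most $K-1$ vertices.
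\end{proof}

We call these pieces \define{$K$-blocks}. Given the states on $Z$, the blocks are independent, and the distribution of each depends only on the states of the adjacent vertices of $Z$.

\begin{lemma}
\label{lem:concentration}
For every $\epsilon > 0$ there is $c > 0$ such that the following holds for large $n$. If $F \maps X^n \to \R$ changes by at most $1$ when one coordinate is changed, then
\[ \P\bigl(|F(x) - \E F(x)| > \epsilon n\bigr) \le e^{-cn}. \]
\end{lemma}

\begin{proof}
Choose $R$ with $\theta^R \le \epsilon/8$, then $K$ with $3 \cdot 2^R/K \le \epsilon/8$, and take $Z$ as in Lemma \ref{lem:blocks}. Recompute the states in each block using the same random maps, but starting from a fixed state at the vertex of $Z$ just before the block. This gives new leaf states $\tilde x$. Let $Y$ count the leaves having no reset between them and their nearest ancestor in $Z$. Then $|F(x) - F(\tilde x)| \le Y$, and
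\[ \E Y \le 2^R |Z| + \theta^R n \le \epsilon n/4. \]
Group the random maps according to the block containing the child node of their edge. Both $F(\tilde x)$ and $Y$ are functions of these independent groups, and changing one group changes either function by at most the number of leaves in that block. The squares of these numbers sum to at most $Kn$. By McDiarmid's inequality, we have $|F(\tilde x) - \E F(\tilde x)| \le \epsilon n/4$ and $Y \le \epsilon n/2$ except with probability $3\exp(-\epsilon^2 n/8K)$. These two bounds give $|F(x) - \E F(x)| \le \epsilon n$.
\end{proof}

The next lemma says that disjoint sets of leaves in one tree cannot agree on anything interesting. Its proof adapts the cutwidth argument of Berger, Kenyon, Mossel and Peres \cite{BKMP}. We write $x_S$ for the states of the nodes in a set $S$.

\begin{lemma}
\label{lem:common}
There is a constant $C_0$ with the following property. Let $S$ and $S'$ be disjoint sets of leaves, and let $h$ and $h'$ be functions of $x_S$ and $x_{S'}$ respectively, with values in the same set. Then for some value $\gamma$,
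\[ \P(h \ne \gamma) \le n^{C_0}\, \P(h \ne h'). \]
\end{lemma}

\begin{proof}
List the nodes in depth-first order, always entering first a child with the smaller number of descendant leaves. A path away from the root enters such a child at most $\log_2 n$ times. So, at most $b = \log_2 n + 2$ edges join any initial segment of the list to the remaining nodes.

Let $y$ and $z$ be independent samples of the states of all nodes. Exchanging their states on the first $t$ nodes gives a new pair $(y^t,z^t)$. This exchange is a bijection on pairs of assignments. It affects the probability of a pair only through the factors for at most $b$ edges, and thus by a factor of at most $\lambda^{-2b}$. Hence
\[ \P\bigl(h(y^t) \ne h'(y^t)\bigr) \le \lambda^{-2b}\, \P(h \ne h'). \]
As $t$ increases, $y^t$ passes from $y$ to $z$. If $h(y^{t-1}) \ne h(y^t)$, the $t$th node lies in $S$. Then $h'(y^{t-1}) = h'(y^t)$, so $h$ and $h'$ disagree at $y^{t-1}$ or at $y^t$. It follows that
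\[ \P\bigl(h(y) \ne h(z)\bigr) \le 2n \lambda^{-2b}\, \P(h \ne h'). \]
The factor $2n\lambda^{-2b}$ is bounded by a fixed power of $n$. Take $\gamma = h(z)$ for the best choice of $z$.
\end{proof}

\section{Recognizing a component from a few leaves}
\label{sec:recognizing}

We now return to the mixture in Theorem \ref{thm:main}. Let $H_i = -\sum_x p_i(x) \log p_i(x)$ be the entropy of component $i$.

\begin{defn}
A set $S$ of leaves \define{$\eta$-recognizes} component $i$ if there is an event $E$ depending only on $x_S$ such that $p_i(E) \ge 1-\eta$, while $p_j(E) \le \eta$ for every $j \ne i$ with $H_j \ge H_i - \delta n/2$.
\end{defn}

The exception for components of smaller entropy has a simple explanation. Suppose $T_j$ is a long comb, and $T_i$ consists of the comb spanned by the odd leaves followed by the comb spanned by the even leaves. Almost every small cluster of leaves in $T_i$ then has the same distribution under $p_i$ and $p_j$. To tell these components apart, we should use the clusters of $T_j$.

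We fix some constants for the rest of the proof. Choose integers $K \ge 16$ and $R$, and define $\beta$ and $K'$, so that
\begin{equation}
\label{eq:constants}
\frac{26\Lambda}{K} \le \frac{\delta}{16}, \qquad
\beta = \frac{\lambda^{K+\kappa}}{2\kappa^2}, \qquad
\frac{56\, \theta^R}{\lambda^2} \le \beta, \qquad
K' = 3^{2R+K+1}K.
\end{equation}
Let $k$ be an even integer with $k \ge \log N$ and $k = O(\log N)$, to be specified in Theorem \ref{thm:search}. We may assume that $3kK' \le n/K$.

Fix a component $i$, and apply Lemma \ref{lem:blocks} to $T_i$ with parameters $K$ and $K'$, obtaining sets $Z$ and $Z'$. Write $W(a)$ for the set of leaves in the $K$-block of a leaf $a$. Call $a$ \define{usable} if $W(a) \ne \{a\}$ and $a$ is more than $2R+K$ edges away from every vertex of $Z'$. In this case $W(a)$ lies in the $K'$-block of $a$, more than $2R$ edges away from $Z'$. The number of leaves that are not usable is at most
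\[ 6n/K + 3^{2R+K}|Z'| \le 7n/K. \]

A \define{probe} is a sequence of $3k$ distinct leaves
\[ a_1,\dots,a_k, \; c_1,\dots,c_{2k}. \]
Let $\nu_i$ be the distribution on probes obtained by choosing each leaf in turn uniformly from the usable leaves whose $K'$-blocks have not yet been visited. Each choice excludes at most $8n/K \le n/2$ leaves. Thus for any set $\mathcal{G}$ of probes,
\begin{equation}
\label{eq:density}
\nu_i(\mathcal{G}) \le 8^k\, \nu(\mathcal{G}),
\end{equation}
where $\nu$ is the uniform distribution on probes. The algorithm will sample from $\nu$. We use $\nu_i$ only to analyze it.

\begin{lemma}
\label{lem:recognize}
There is a constant $c_0 > 0$, independent of the choice of $k$, such that with $\nu_i$-probability at least $3/4$, both of the disjoint sets
\[ \bigcup_{l \le k/2} W(a_l) \qquad \textrm{and} \qquad \bigcup_{l > k/2} W(a_l) \]
$\eta$-recognize component $i$, where $\eta = 24Ne^{-c_0 k}$.
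\end{lemma}

\begin{proof}
We first approximate $-\log p_i$ by a sum of local terms. Fix an assignment $\xi_0$ of states to $Z$, and define
\[ \phi_a(x) = -\frac{1}{|W(a)|} \log p_i\bigl(x_{W(a)} \mid x_Z = \xi_0\bigr). \]
Given the states of all vertices, the leaves are independent and take each state with probability at least $\lambda$. So $0 \le \phi_a \le \Lambda$. By conditional independence of the blocks, $\sum_a \phi_a(x) = -\log p_i(x \mid x_Z = \xi_0)$. Changing the state of a vertex changes three factors in the probability of a full assignment. Thus replacing $\xi_0$ by any other assignment changes $p_i(x \mid x_Z = \xi_0)$ by a factor of at most $\lambda^{-6|Z|}$. Since $p_i(x)$ is an average of these conditional probabilities,
\[ \Bigl| \frac1n \sum_{a=1}^n \phi_a(x) + \frac1n \log p_i(x) \Bigr| \le \frac{18\Lambda}{K}. \]

Let $F(x)$ be the average of $\phi_{a_l}(x)$ over $l \le k/2$. For fixed $x$, the expectation of $\phi_{a_l}(x)$ given the earlier choices is within $8\Lambda/K$ of the average over all leaves. By (\ref{eq:constants}) and Azuma's inequality, $F(x)$ is within $\delta/8$ of $-\frac1n \log p_i(x)$ except with $\nu_i$-probability $2e^{-c_0 k}$.

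Now draw $x$ from $p_j$. Changing one leaf changes $\log p_i(x)$ by at most $\Lambda$. By Lemma \ref{lem:concentration}, after decreasing $c_0$ if necessary, $-\frac1n \log p_i(x)$ is within $\delta/16$ of its mean except with probability $e^{-c_0 n} \le e^{-c_0 k}$. This mean is
\[ \frac{H_j + D(p_j \| p_i)}{n}. \]
It equals $H_i/n$ if $j = i$, and it is at least $H_i/n + \delta/2$ if $j \ne i$ and $H_j \ge H_i - \delta n/2$. So, for each of these $j$, the event $E = \{F(x) \le H_i/n + \delta/4\}$ gives the wrong answer with probability at most $3e^{-c_0 k}$ on average over the probe. The same holds for the second set. Summing over both sets and at most $N$ components, we conclude by Markov's inequality.
\end{proof}

\section{Searching for the right leaves}
\label{sec:search}

Given a probe, we want to find the other leaves in the blocks $W(a_l)$. Let $1 \le m \le k$, and let $B$ be a set of $m$ leaves disjoint from $a_1,\dots,a_m,c_1,\dots,c_{2m}$. List the set $S = B \cup \{a_1,\dots,a_m\}$ in increasing order as $s_1,\dots,s_{2m}$. We call $c_t$ the \define{reference} of $s_t$. For $y \in X^{2m}$ put
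\[ \Phi_j(B,y) = \E_{p_j} \prod_{t=1}^{2m} \bigl( \mathbf{1}[x_{s_t} = y_t] - \mathbf{1}[x_{c_t} = y_t] \bigr). \]
The references make each factor have mean zero in every component, although we do not know the equilibria.

\begin{defn}
In case (1) of Theorem \ref{thm:main}, the \define{score} of $B$ is
\[ \max_{y \in X^{2m}} \Bigl| \sum_j w_j \Phi_j(B,y) \Bigr|. \]
In case (2) we fix a nontrivial character $\chi \maps X \to \{\pm 1\}$, and the \define{score} of $B$ is
\[ \sum_j w_j\, \E_{p_j} \prod_{s \in S} \chi(x_s). \]
\end{defn}

Since $m = O(\log N)$, either score can be estimated to inverse polynomial accuracy in polynomial time. We shall compare scores with the threshold
\[ \tau = \beta^k N^{-8}. \]
We need to know that the sets we want have large scores, and that not too many others do.

Fix a component $i$. For each usable leaf $a$, list the elements of $W(a) \setminus \{a\}$ as $b^1(a),\dots,b^K(a)$, with repetitions. For a probe in the support of $\nu_i$, define its \define{target sets} to be
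\[ B^q_m = \{ b^q(a_1), \dots, b^q(a_m) \}, \qquad 1 \le q \le K, \quad 1 \le m \le k. \]
The set $B^q_m$ has $m$ elements and is disjoint from the probe.

\begin{lemma}
\label{lem:large}
With probability at least $1 - 48N^{-5}$ over the perturbation in case (1), and always in case (2), the following holds: with $\nu_i$-probability at least $3/4$, all target sets have score at least $3\tau$.
\end{lemma}

\begin{proof}
We start with case (2). Here the state of a node is the state of $o$ plus independent increments, one for each edge on the path between them. As $|S|$ is even, $\E_{p_j} \prod_{s \in S} \chi(x_s)$ is a product over the edges of $T_j$ having an odd number of descendant leaves in $S$. The factor for $e$ is the eigenvalue of $\alpha_j(\ell(e))$ on $\chi$. All eigenvalues of this matrix lie in $(0,1]$, since it is stochastic and is the exponential of a symmetric matrix. Each is therefore at least $\lambda$. So every component contributes positively to the score. For a target set, the edges occurring for $j=i$ lie on $m$ paths of at most $K$ edges each. Thus the score is at least $\lambda^{Kk}/N \ge 3\tau$.

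In case (1), fix a probe in the support of $\nu_i$ and a target set $B = B^q_m$. We claim that
\begin{equation}
\label{eq:signal}
|\Phi_i(B,y)| \ge \beta^k \quad \textrm{for some } y \in X^{2m}.
\end{equation}
We work in component $i$ and condition on the states of $Z'$. The $m$ pairs $\{a_l, b^q(a_l)\}$ and the $2m$ references lie in distinct $K'$-blocks, so they become independent.

This conditioning hardly changes their distributions. Let $G$ consist of one or two of these leaves in the same $K'$-block, and let $\partial$ be the set of vertices of $Z'$ adjacent to that block. Except with probability $\theta^R$, the state of a node is determined by the random maps on the first $R$ edges toward the root. The edges used in this way by $G$ are disjoint from those used by $\partial$, since these sets are more than $2R$ edges apart. So $x_G$ and $x_\partial$ each agree, except with probability $2\theta^R$, with one of two independent random variables. This gives
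\[ \bigl| \P(x_G = z, \, x_\partial = \xi) - \P(x_G = z)\,\P(x_\partial = \xi) \bigr| \le 8\theta^R. \]
Since $|\partial| \le 2$, we have $\P(x_\partial = \xi) \ge \lambda^2$. Thus conditioning changes each probability $\P(x_G = z)$ by at most $8\theta^R/\lambda^2$.

Now consider one pair $\{a,b\}$, with references $c$ and $c'$. For $z,z' \in X$, expand
\[ \bigl(\mathbf{1}[x_a = z] - \mathbf{1}[x_c = z]\bigr)\bigl(\mathbf{1}[x_b = z'] - \mathbf{1}[x_{c'} = z']\bigr) \]
into four terms. Its conditional expectation is within $56\,\theta^R/\lambda^2 \le \beta$ of $P_{ab}(z,z') - \pi_i(z)\pi_i(z')$. By Lemma \ref{lem:det} we have $\det P_{ab} \ge \lambda^{K+\kappa}$, while $\pi_i \pi_i^\top$ has determinant zero. All cofactors of a nonnegative matrix whose entries sum to $1$ lie in $[-1,1]$. Hence these two matrices differ in some entry $(z,z')$ by at least $\lambda^{K+\kappa}/\kappa^2 = 2\beta$. Choosing such an entry for each pair defines $y$. For this $y$, the conditional expectation of the whole product has absolute value at least $\beta^m$, and its sign does not depend on the states of $Z'$. This proves (\ref{eq:signal}).

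It remains to see that the other components do not cancel this term. Let $v_j = \overline w_j(1+u_j/N)$, so that $\sum_j v_j \le 2$. Given the $u_j$ with $j \ne i$, the sum $\sum_j v_j \Phi_j(B,y)$ is uniformly distributed on an interval of length at least $\beta^k N^{-2}$. If the score is less than $3\tau$, this sum lies in $[-6\tau,6\tau]$, which has probability at most $12N^{-6}$. There are $Kk \le N$ target sets, and $\nu_i$ does not depend on the weights. So the $\nu_i$-probability that some target set has score below $3\tau$ has expectation at most $12N^{-5}$. Markov's inequality completes the proof.
\end{proof}

\begin{lemma}
\label{lem:few}
There is a constant $C_1$ such that, for any weights and a uniformly random probe, the expected number of sets $B$ with $1 \le |B| \le k$ and score at least $\tau$ is at most $e^{C_1 k}$.
\end{lemma}

\begin{proof}
Choose an integer $L = O(k)$ with $64^k \theta^L < \tau$, and fix $m \le k$. Call a set $U$ of $2m$ leaves \define{linked} in $T_j$ if it is contained in a subforest of $T_j$ with at most $L$ edges, each of whose connected pieces contains at least two elements of $U$.

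There are at most $\binom{n}{m} 16^{L+m}$ sets linked in $T_j$. Indeed, the forest has at most $m$ pieces, so some $m$ elements of $U$ meet them all. Starting from these we can explore the forest, which has at most $L+m$ nodes. At each node, four bits record which of its edges are in the forest and whether it belongs to $U$.

Suppose $U$ is not linked in $T_j$, and let $f_s \maps X \to [-1,1]$ have mean zero under $\pi_j$ for each $s \in U$. We claim that
\begin{equation}
\label{eq:unlinked}
\Bigl| \E_{p_j} \prod_{s \in U} f_s(x_s) \Bigr| \le 16^m \theta^L.
\end{equation}
Condition on the set of resets. Deleting these edges breaks the tree into independent clusters, and each node still has distribution $\pi_j$ because $M_e \pi_j = \pi_j$. So the conditional expectation vanishes unless every element of $U$ is joined to another by a path without resets. In that event the union of these paths is a forest with more than $L$ edges, none a reset. The subtree spanned by $U$ is made of at most $4m$ paths running between its leaves and branch points, and the forest is a union of some of these. Thus there are at most $16^m$ possible forests, which proves (\ref{eq:unlinked}).

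For $J \subseteq S$, let $S_J$ be obtained from $S$ by replacing each element of $J$ by its reference. In the definition of $\Phi_j(B,y)$, subtract $\pi_j(y_t)$ from both indicators in the $t$th factor and expand. We get $4^m$ terms of the form in (\ref{eq:unlinked}), one for each set $S_J$. By our choice of $L$, if $B$ has score at least $\tau$ then some $S_J$ is linked in some $T_j$. In case (2) the same holds with $J$ empty, since $\chi$ has mean zero.

Now choose the probe, then $B$, then $J \subseteq S$, all uniformly at random. The set $S$ is uniform among sets of $2m$ leaves. Given $S$ and $J$, the references of $J$ form a uniform set of $|J|$ leaves outside $S$. By symmetry, $S_J$ is also uniform among sets of $2m$ leaves. There are at most $\binom nm$ choices of $B$ and $4^m$ of $J$. So, the expected number of sets $B$ of size $m$ with score at least $\tau$ is at most
\[ \binom{n}{m} 4^m \cdot \frac{ r \binom{n}{m} 16^{L+m} }{ \binom{n}{2m} }. \]
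For $n \ge 4m$ we have $\binom nm^2 \le 8^m \binom n{2m}$, so the dependence on $n$ cancels. Since $r \le N \le e^k$, summing over $m$ gives $e^{O(k)}$.
\end{proof}

\begin{theorem}
\label{thm:search}
For every constant $A$ there is an algorithm using $N^{O(1)}$ sites and steps that produces a list of pairs $(S,S')$ of disjoint sets of $O(\log N)$ leaves. With probability at least $1-N^{-2}$, for every component $i$ the list contains a pair in which both sets $N^{-A}$-recognize component $i$.
\end{theorem}

\begin{proof}
Let $k$ be the least even integer with $k \ge \log N$ and $24Ne^{-c_0k} \le N^{-A}$. A \define{trial} consists of these steps:
\begin{enumerate}
\item Choose a probe uniformly at random, and put $\B_0 = \{\emptyset\}$.
\item For $m = 1,\dots,k$, consider all $m$-element sets disjoint from the probe that contain a member of $\B_{m-1}$. Estimate their scores to within $\tau$, and let $\B_m$ consist of those whose estimate is at least $2\tau$. Abandon the trial if $|\B_m| > 4 \cdot 8^k e^{C_1 k}$.
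\item For all $B^1,\dots,B^K \in \B_k$, add to the list every pair of disjoint subsets of
\[ \{a_1,\dots,a_k\} \cup B^1 \cup \cdots \cup B^K. \]
\end{enumerate}
Since $K$ is constant and $k = O(\log N)$, a trial has polynomial cost. We perform $8^k N$ independent trials.

Except with probability $48N^{-4}$, the weights satisfy the conclusion of Lemma \ref{lem:large} for every $i$. Assume they do, and fix $i$. Call a probe good if:
\begin{itemize}
\item the two sets in Lemma \ref{lem:recognize} both $N^{-A}$-recognize component $i$;
\item all its target sets have score at least $3\tau$;
\item at most $4 \cdot 8^k e^{C_1k}$ sets have score at least $\tau$.
\end{itemize}
Each condition fails with $\nu_i$-probability at most $1/4$. For the last one, use Lemma \ref{lem:few}, inequality (\ref{eq:density}) and Markov's inequality. By (\ref{eq:density}) again, a uniformly random probe is good with probability at least $8^{-k}/4$.

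A trial with a good probe is not abandoned, since every member of $\B_m$ has score at least $\tau$. By induction on $m$, the list $\B_m$ contains all the sets $B^q_m$. So one of the unions in step (3) is $W(a_1) \cup \cdots \cup W(a_k)$, and the desired pair is listed. The probability that some component gets no good probe is at most $Ne^{-N/4}$.
\end{proof}

Extra pairs on the list will do no harm. So if $X$ is a power of $\mathbb{Z}/2$ and we do not know which case of Theorem \ref{thm:main} holds, we can run the search with both scores.

\section{Sorting the sites}
\label{sec:sorting}

Theorem \ref{thm:search} does not tell us which pairs on the list are useful, nor which events to test. For this we use a standard consequence of Cheeger's inequality, in the style of Kannan, Vempala and Vetta \cite{KVV}. The \define{volume} $\vol(U)$ of a set of vertices in a weighted graph is the sum of their weighted degrees in the whole graph.

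\begin{lemma}
\label{lem:partition}
Suppose the edge weights of a graph are nonnegative multiples of $1/M$ summing to $1$, and let $0<\varphi<1$. In time polynomial in $M$ and the size of the graph we can partition its vertices so that:
\begin{enumerate}
\item the edges between different parts have total weight at most $2\varphi \log_2(2M)$;
\item for every part $\Gamma$ and every $U \subseteq \Gamma$, the edges between $U$ and $\Gamma \setminus U$ have total weight at least $\frac18 \varphi^2 \min(\vol(U), \vol(\Gamma \setminus U))$.
\end{enumerate}
\end{lemma}

We recall the proof in Appendix \ref{A:partition}. We shall sort the sites gradually, at each stage dividing them into classes that are nearly unions of components.

\begin{defn}
A function $g$ on $X^n$ is \define{$\eta$-close} to a function $\gamma$ on $\{1,\dots,r\}$ if $\P(g(x) \ne \gamma(I)) \le \eta$. We say that $\gamma$ \define{isolates} $i$ if $\gamma(j) \ne \gamma(i)$ for all $j \ne i$.
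\end{defn}

\begin{lemma}
\label{lem:step}
Let $A \ge A_0$ be constants, with $A_0$ sufficiently large in terms of $C_0$, and let $N^{-A} \le \eta \le N^{-A_0}$. Suppose we are given a function $g$, computable in polynomial time and taking at most $N+1$ values, that is $\eta$-close to an unknown function $\gamma$. Given disjoint sets $S,S'$ of $O(\log N)$ leaves, we can construct at polynomial cost a table for a function $h$ of $(g(x),x_S)$ such that:
\begin{enumerate}
\item $h$ is $\eta^{1/4}$-close to some function $\gamma'$;
\item $\gamma'$ isolates $i$ whenever $S$ and $S'$ both $N^{-A}$-recognize component $i$ and every $j$ with $\gamma(j) = \gamma(i)$ has $H_j \ge H_i - \delta n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a bipartite graph whose left vertices are the pairs consisting of a value of $g$ and an element of $X^S$, and whose right vertices are defined in the same way using $S'$. A site $x$ determines an edge, with left end $(g(x),x_S)$ and right end $(g(x),x_{S'})$. The graph has polynomial size. So, we can take $M = N^{O(1)}$ fresh sites such that the empirical distribution of their edges is within $N^{-A}$ of the true one in total variation. Use this empirical distribution as the edge weights, and apply Lemma \ref{lem:partition} with $\varphi = \eta^{1/3}$. Let $h$ and $h'$ be the parts containing the left and right ends of the edge determined by $x$.

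Since $\log_2(2M) \le N$ for large $n$, we have $\P(h \ne h') \le 2N\eta^{1/3} + \eta$. Replacing $g(x)$ by $\gamma(I)$ gives
\[ \sum_j w_j \; p_j\bigl( h(\gamma(j),x_S) \ne h'(\gamma(j),x_{S'}) \bigr) \le 2N\eta^{1/3} + 2\eta. \]
For fixed $j$, these are functions of disjoint sets of leaves. Let $\gamma'(j)$ be the value provided by Lemma \ref{lem:common} in component $j$. Then
\[ \P\bigl(h(g(x),x_S) \ne \gamma'(I)\bigr) \le \eta + n^{C_0}(2N\eta^{1/3} + 2\eta) \le \eta^{1/4} \]
if $A_0$ is large enough. This proves (1).

For (2), let $E \subseteq X^S$ and $E' \subseteq X^{S'}$ be events recognizing component $i$. Let $U$ consist of the left vertices in $\{\gamma(i)\} \times E$ and the right vertices in $\{\gamma(i)\} \times E'$. Except with probability $2\eta$, the left end of a random edge lies in $U$ exactly when $I = i$. The same goes for the right end. Thus the edges leaving $U$ have empirical weight at most $5\eta$.

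Suppose that $\gamma'(i) = \gamma'(j) = \Gamma$ for some $j \ne i$. Sites from component $i$ mostly have their left end in $\Gamma \cap U$, and those from component $j$ mostly have it in $\Gamma \setminus U$. More precisely, both sets have volume at least $1/(2N) - \eta^{1/4} - 3\eta \ge 1/(4N)$. Lemma \ref{lem:partition} then gives $5\eta \ge \eta^{2/3}/(32N)$, which is false for large $A_0$.
\end{proof}

Once the sites are sorted we are dealing with one tree at a time, and we can use the following known result \cite{DMR}; see also \cite{ESSW}. For any $0 < f \le f'$ there are constants $C_2, \epsilon_2 > 0$ and a polynomial-time algorithm that finds the shape of an unrooted binary tree with $n$ leaves and edge lengths in $[f,f']$, given estimates $\hat d$ of the distances between its leaves such that
\begin{equation}
\label{eq:distortion}
|\hat d(a,b) - d(a,b)| \le \epsilon_2 \quad \textrm{whenever} \quad \min\bigl(d(a,b), \hat d(a,b)\bigr) \le C_2 \log n.
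\end{equation}
We now have everything needed for the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A_0$ be a sufficiently large constant. Put
\[ t_* = \lfloor 2\delta^{-1} \log \kappa \rfloor + 1, \qquad A = 5^{t_*} A_0, \qquad \eta_t = N^{-A/5^t}. \]
Compute the list in Theorem \ref{thm:search}, and assume it has the property stated there. For $t = 0,\dots,t_*$ we construct a function $g_t$ with at most $N+1$ values that is $\eta_t$-close to a function $\gamma_t$, where
\begin{equation}
\label{eq:invariant}
\gamma_t \textrm{ isolates every } i \textrm{ with } H_i < t \delta n/2.
\end{equation}
We begin with $g_0$ and $\gamma_0$ constant.

First note that if a function $g$ is $1/(20N)$-close to $\gamma$, we can find the image of $\gamma$. Indeed, $g$ takes each value in this image with probability at least $9/(20N)$, and all other values together with probability at most $1/(20N)$. We can then merge all the other values into one without increasing the error. We do this whenever we form a new function.

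Given $g_t$, start with $g = g_t$ and go through the list. For each pair $(S,S')$, apply Lemma \ref{lem:step} to $g_t$, obtaining a function $h$ that is $\eta_t^{1/4}$-close to some $\gamma'$. If the current $g$ is close to $\gamma$, then $(g,h)$ is close to $(\gamma,\gamma')$. We replace $g$ by $(g,h)$ exactly when $(\gamma,\gamma')$ has a larger image than $\gamma$. This happens at most $r-1$ times. So every function that we test or keep has error at most
\[ (N+1)\,\eta_t^{1/4} \le \eta_t^{1/5} = \eta_{t+1}, \]
and the tests can be carried out as in the previous paragraph. Let $g_{t+1}$ and $\gamma_{t+1}$ be the final $g$ and $\gamma$. Evaluating $g_{t+1}$ takes one evaluation of $g_t$ and $O(r)$ table lookups.

To check (\ref{eq:invariant}), suppose $H_i < (t+1)\delta n/2$. If $j \ne i$ and $\gamma_t(j) = \gamma_t(i)$, then $\gamma_t$ does not isolate $j$, so
\[ H_j \ge t\delta n/2 > H_i - \delta n/2. \]
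Some pair on the list recognizes component $i$, and by Lemma \ref{lem:step} its function $\gamma'$ isolates $i$. When we reach this pair, either $\gamma$ already isolates $i$, or $(\gamma,\gamma')$ has a larger image and replaces it. Thus $\gamma_{t+1}$ isolates $i$.

Every $H_i$ is at most $n \log \kappa$, so $\gamma_{t_*}$ is injective. This gives us $r$, and after renaming values it gives a function $g \maps X^n \to \{1,\dots,r\}$ with $\P(g(x) \ne I) \le N^{-A_0}$.

Finally, for all $i$, all leaves $a \ne b$ and all states $y,z$, estimate the probabilities of the events
\[ \{g(x) = i\} \qquad \textrm{and} \qquad \{g(x) = i,\; x_a = y,\; x_b = z\} \]
to within $N^{-A_0}$. These give $w_i$ and the matrices $P_{ab}$ for component $i$ with error $O(N^{1-A_0})$. By Lemma \ref{lem:det} we obtain $e^{-d(a,b)}$ with error of the same order. Define $\hat d$ by taking logarithms, with $\hat d = \infty$ if the estimate is not positive. For any given constant $C_2$, if $A_0$ is large enough then (\ref{eq:distortion}) holds with $N^{-3}$ in place of $\epsilon_2$. The unrooted tree has edge lengths in $[\lambda,2\Lambda]$, so we can find its shape. Each branch leaving a vertex contains a leaf within $\log_2 n + 1$ edges. Hence each edge length is half of a signed sum of three or four distances between leaves, each of size $O(\log n)$. Increasing $C_2$ if necessary, we obtain all lengths to within $N^{-2}$.

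There are constantly many rounds, each of polynomial cost. The algorithm can fail only if the search fails or an estimate is inaccurate, and these events have total probability less than $1/N$.
\end{proof}

\section{Separated mixtures and random trees}
\label{sec:examples}

Our hypothesis on relative entropy can be checked by looking at the trees. It is enough for them to disagree about a small fraction of their short distances. The use of disjoint pairs of nearby leaves to distinguish two trees is due to Steel and Sz\'ekely \cite{SS}, and was developed by Mossel and Roch \cite{MR1}. We write $d_i$ for distances in $T_i$.

\begin{proposition}
\label{prop:criterion}
For every $\epsilon > 0$ there is $\delta > 0$ such that the following holds for large $n$. Suppose two $\lambda$-regular components $i$ and $j$ admit at least $\epsilon n$ disjoint pairs of leaves $\{a,b\}$ with
\[ d_i(a,b) \le 1/\epsilon \qquad \textrm{and} \qquad |d_i(a,b) - d_j(a,b)| \ge \epsilon. \]
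Then $D(p_i\|p_j)$ and $D(p_j\|p_i)$ are both at least $\delta n$. The same conclusion holds if $\pi_i$ and $\pi_j$ differ by at least $\epsilon$ in total variation.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:det}, $e^{-d(a,b)}$ is a Lipschitz function of $P_{ab}$. So under either hypothesis there are a constant $\epsilon' > 0$ and at least $\epsilon' n$ disjoint pairs of leaves, each with an event depending on that pair whose probability under $p_j$ exceeds its probability under $p_i$ by $\epsilon'$. Let $F$ count how many of these events occur. Its two expectations differ by at least $(\epsilon')^2 n$. Let $E$ be the event that $F$ exceeds their average. By Lemma \ref{lem:concentration}, $p_i(E) \le e^{-cn}$ and $p_j(E) \ge 1 - e^{-cn}$. Relative entropy cannot increase when we record only whether $E$ occurs, so
\[ D(p_j \| p_i) \ge p_j(E) \log \frac{1}{p_i(E)} - \log 2 \ge \frac{cn}{2} \]
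for large $n$. The complement of $E$ gives the other inequality.
\end{proof}

\begin{corollary}
\label{cor:random}
Fix $\kappa$, $\lambda$ and $0 < \sigma \le 1$. There are constants $\delta, c > 0$ such that the following holds for large $n$. Take any $r \le e^{cn}$ components that are $\lambda$-regular, and either
\begin{enumerate}
\item relabel the leaves of each tree by an independent uniformly random permutation, or
\item multiply the length of each leaf edge of each tree by an independent number chosen uniformly from $[1,1+\sigma]$.
\end{enumerate}
The resulting components are $\lambda^2$-regular, and with probability at least $1 - e^{-cn}$ they are $\delta$-separated. Thus Theorem \ref{thm:main} applies to their mixtures.
\end{corollary}

\begin{proof}
Lengthening an edge replaces the columns of its matrix by averages of those columns, and at worst squares its determinant. This gives regularity. Fix $i \ne j$. Applying Lemma \ref{lem:blocks} to $T_i$ with $K = 12$ and pairing up leaves within blocks, we obtain $\lfloor n/4 \rfloor$ disjoint pairs at most $12$ edges apart. In either case they have $d_i(a,b) \le 24\Lambda$.

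In case (1), condition on the labelling of $T_i$ and reveal the positions of these pairs in $T_j$ one at a time. Only boundedly many leaves of $T_j$ are within distance $24\Lambda+1$ of a given one, while at least $n/2$ positions remain available. So each pair has $d_j - d_i \ge 1$ with conditional probability at least $1/2$. In case (2), condition on the lengths in $T_j$. Each leaf edge of $T_i$ has a length uniform on an interval of size at least $\sigma\lambda$. So the pairs independently have $|d_i - d_j| \ge \sigma\lambda/4$ with probability at least $1/2$.

In both cases, Azuma's inequality shows that at least $n/16$ pairs succeed, except with exponentially small probability. Now apply Proposition \ref{prop:criterion} and sum the probabilities of failure over all $i$ and $j$.
\end{proof}

Case (1) is the setting of Mossel and Roch, now with up to exponentially many trees. Case (2) places no restriction at all on the shapes: two of the trees may differ by a single rearrangement, and the algorithm will still return both exactly.

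Three limitations remain. The exponent $C$ produced by our proof is very large, so the algorithm is not practical as it stands. We do not know whether the perturbation of the weights, which is used only in Lemma \ref{lem:large}, can be dropped for all processes. And our method does not reach components whose relative entropy is $o(n)$, such as two trees that agree in both shape and lengths except for a few transfers. It would be interesting to know how small the separation can be before the dependence on the number of trees stops being polynomial.

\appendix

\section{Partitioning a weighted graph}
\label{A:partition}

Here we prove Lemma \ref{lem:partition}. The \define{conductance} of a cut in a weighted graph is the weight of the edges crossing it, divided by the smaller of the volumes of its two sides. We use the algorithmic form of Cheeger's inequality \cite{KVV,SJ}: if a graph, possibly with loops, has a cut of conductance $\psi$, then in polynomial time one can find a cut of conductance at most $\sqrt{8\psi}$. The constant leaves room for computing the second eigenvector only approximately.

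\begin{proof}[Proof of Lemma \ref{lem:partition}]
Put each vertex of degree zero in a part of its own, and all other vertices in one part. Given a part with more than one vertex, take the graph it induces and add loops to restore the original degrees. Apply the algorithm above. If it finds a cut of conductance less than $\varphi$, split the part along this cut and continue. If not, every cut of this part has conductance at least $\varphi^2/8$, which is condition (2).

Charge the weight of each cut that we make to the vertices on its side of smaller volume, in proportion to their degrees. Each time a vertex is charged, it pays at most $\varphi$ times its degree, and the volume of its part is at least halved. This volume starts at $2$ and never drops below $1/M$. So each vertex is charged at most $\log_2(2M)$ times. Since the degrees sum to $2$, condition (1) follows.
\end{proof}

\end{document}
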